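\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pb}{\bar\partial}

\begin{document}

\title[Free boundary problem for viscous gaseous stars]{An elementary proof of global existence for the spherically symmetric Navier--Stokes--Poisson free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kong and Li on global spherically symmetric weak solutions for viscous gaseous stars with $\frac65<\gamma\le\frac43$ and subcritical mass, including the interior and boundary regularity. The star is approximated by finitely many concentric shells. An explicit formula bounds the density at every positive distance from the center, and the Arzel\`a--Ascoli theorem then suffices to pass to the limit. The same approximation shows that the radius grows at least like $t^{1/(3\gamma)}$.
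\end{abstract}

\maketitle

\section{Introduction and Main Results}

A viscous polytropic star moving under its own gravity is modeled by the Navier--Stokes--Poisson system in $\R^3$,
\begin{equation}\label{nsp}
\left\{\begin{aligned}
&\rho_t+\dv(\rho\bu)=0,\\
&(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla\rho^\gamma=\mu\Delta\bu+(\lambda+\mu)\nabla\dv\bu+\rho\nabla\Phi,\\
&-\Delta\Phi=4\pi\rho .
\end{aligned}\right.
\end{equation}
Here $\rho$ is the density, $\bu$ the velocity and $\Phi$ the gravitational potential. The viscosities are constants with $\mu>0$ and $2\mu+3\lambda\ge0$, so that $\nu:=\lambda+2\mu>0$. The Lane--Emden equilibria are stable under radial perturbations for $\frac43<\gamma<2$ \cite{LXZ} and unstable for $\frac65<\gamma<\frac43$ \cite{JT}.

For the radial free boundary problem, Jang \cite{Jang} obtained local strong solutions, and Gao \cite{Gao} obtained global weak solutions when $\gamma>\frac43$. Kong and Li \cite{KL} treated $\frac65<\gamma\le\frac43$ below a critical mass, and Cao \cite{Cao} enlarged their set of initial data. The proofs in \cite{KL,Cao} first solve the equations outside a small solid core. They then establish higher integrability of the pressure, apply the compactness method of Jiang and Zhang \cite{JZ} near the center, and join the resulting limit to a second one obtained near the boundary.

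This paper proves the theorem of \cite{KL} without these steps. The approximate problem is a system of ordinary differential equations with no core, and the data need no smoothing. The main observation (Lemma \ref{density}) is that a particle at distance $r$ from the center has stayed at distance at least $r/2$ for a time of order $r^3$, or since $t=0$. That is long enough for the pressure to bring its density below a fixed bound, whatever happened earlier. Hence particles with small mass coordinate contribute negligibly to the equations away from the center, even if a cavity opens. All other particles converge uniformly. Besides elementary analysis, we use only the Hardy--Littlewood--Sobolev inequality.

Several ingredients are known. The energy barrier in Lemma \ref{barrier} is that of \cite{KL}. Lagrangian difference schemes were used for such problems, with a core, in \cite{OM,CK,Gao}. The formula for the density goes back to Kazhikhov and Shelukhin \cite{KS}; radial versions appear in \cite{Hoff92,Huang,KL}. Bounds at positive \emph{mass} coordinate, allowing a cavity, are in \cite{Hoff92,CHZ}, and the pointwise bound of $u$ by $\dv\bu$ is in \cite{Huang}. The removal of a cutoff at the origin follows \cite{JZ}. Estimates through the effective viscous flux are due to Hoff \cite{Hoff95}, and virial functionals are used in \cite{KL,Cao}. What appears to be new is the backward-in-time argument of Lemma \ref{density} and the resulting route to compactness.

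Let $r=|\bx|$, $\rho=\rho(r,t)$ and $\bu=u(r,t)\bx/r$, and let the gas lie in the ball $\Omega_t=\{r<a(t)\}$. Write
\[
D=\dv\bu=u_r+\frac{2u}{r},\qquad F=\rho^\gamma-\nu D,\qquad \dot f=f_t+uf_r,\qquad x(r,t)=\int_0^r\rho s^2\,ds .
\]
Then \eqref{nsp} reads
\begin{equation}\label{radial}
\dot\rho+\rho D=0,\qquad \rho\dot u+F_r=-\frac{4\pi\rho x}{r^2},
\end{equation}
and the initial and boundary conditions are
\begin{equation}\label{bc}
(\rho,\rho u,a)|_{t=0}=(\rho_0,\rho_0u_0,a_0),\qquad a'=u(a,t),\qquad \rho(a,t)=F(a,t)=0 .
\end{equation}
As in \cite{KL}, the condition $u(0,t)=0$ is expressed by requiring $\bu\in H^1$ across the origin.

\begin{definition}\label{weak}
A triple $(\rho,\bu,a)$ with $\rho\ge0$ is a weak solution on $[0,T]$ if
\[
\rho\in L^\infty(0,T;L^1\cap L^\gamma(\Omega_t)),\quad \sqrt\rho\,\bu\in L^\infty(0,T;L^2(\Omega_t)),\quad \nabla\bu\in L^2(0,T;L^2(\Omega_t)),
\]
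$a\in H^1(0,T)$, the conditions \eqref{bc} hold in the sense of traces, and for $0\le t_1<t_2\le T$
\begin{align}
\Big[\int_{\Omega_t}\rho\phi\,d\bx\Big]_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int_{\Omega_t}\rho(\phi_t+\bu\cdot\nabla\phi)\,d\bx\,dt,\label{wmass}\\
\Big[\int_{\Omega_t}\rho\bu\cdot\psi\,d\bx\Big]_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int_{\Omega_t}\big(\rho\bu\cdot\psi_t+\rho\bu\otimes\bu:\nabla\psi+\rho^\gamma\dv\psi+\rho\nabla\Phi\cdot\psi\notag\\
&\hspace{28mm}-\mu\nabla\bu:\nabla\psi-(\lambda+\mu)\dv\bu\dv\psi\big)\,d\bx\,dt .\label{wmom}
\end{align}
Here $\phi,\psi$ are arbitrary $C^1$ functions with $\psi=0$ on $\partial\Omega_t$, $\rho$ is extended by zero, and $\Phi=|\cdot|^{-1}*\rho$.
\end{definition}

Let $M=4\pi m$ be the total mass and $\beta=\frac1{3(\gamma-1)}\ge1$. Define
\[
K=\frac12\int_0^a\rho u^2r^2dr,\qquad P=\int_0^a\rho^\gamma r^2dr,\qquad W=4\pi\int_0^a\rho xr\,dr,\qquad E_0=K(0)+\frac{P(0)}{\gamma-1}.
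\]
Fix any constant $B>0$ such that every radial density of mass $M$ satisfies
\begin{equation}\label{B}
W\le BM^{(5\gamma-6)\beta}P^\beta .
\end{equation}
To find one, use the Hardy--Littlewood--Sobolev inequality $\|\Phi\|_{L^{p'}}\le A_\gamma\|\rho\|_{L^\gamma}$, where $\frac1{p'}=\frac1\gamma-\frac23$ \cite[Theorem 4.3]{LL}. The conjugate exponent $p$ lies in $(1,\gamma)$, so interpolation gives
\[
8\pi W=\int\rho\Phi\,d\bx\le\|\rho\|_{L^p}\|\Phi\|_{L^{p'}}\le A_\gamma M^{(5\gamma-6)\beta}(4\pi P)^\beta .
\]
Thus every $B\ge(4\pi)^\beta A_\gamma/(8\pi)$ is admissible, and this includes the constant of \cite{KL}. Put
\[
\begin{aligned}
C_\gamma&=3-BM^{2/3},& M_c&=(3/B)^{3/2}&&\text{if }\gamma=\tfrac43,\\
C_\gamma&=\frac{4-3\gamma}{\gamma-1},& M_c&=\Big[\frac{C_\gamma}{E_0}\Big(\frac B3\Big)^{-\frac{3(\gamma-1)}{4-3\gamma}}\Big]^{\frac{4-3\gamma}{5\gamma-6}}&&\text{if }\tfrac65<\gamma<\tfrac43,
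\end{aligned}
\]
and $\theta=(M/M_c)^{(5\gamma-6)\beta}$. For $x\in[0,m]$, define the initial radius $y(x)$ by $\int_0^{y(x)}\rho_0s^2ds=x$. Finally, let $D_0=\dv\bu_0$.

\begin{theorem}[Global existence]\label{main}
Let $\frac65<\gamma\le\frac43$ and $0<k\le\gamma-\frac12$. Suppose that the radial data satisfy $M<M_c$ and
\[
\rho_0\in L^\infty(\Omega_0),\quad \rho_0^k,\ \bu_0\in H^1(\Omega_0),\quad \rho_0>0\ \text{on }(0,a_0),\quad \rho_0(a_0)=D_0(a_0)=0 .
\]
Then there is a spherically symmetric triple $(\rho,\bu,a)$ that is a weak solution on every interval $[0,T]$. It satisfies $0<c_0\le a(t)\le C_T$ on $[0,T]$, and
\begin{equation}\label{energy}
K(t)+C_\gamma P(t)+\nu\int_0^t\!\!\int_0^{a}D^2r^2\,dr\,ds\le E_0,\qquad \rho(r,t)\le Ce^{C/r^2},
\end{equation}
with $c_0$ and $C$ independent of time. Moreover, the following hold on $[0,T]$.

{\rm(i) (Transport property)} For $x\in(0,m]$ there is a unique particle path $r(x,t)$ starting at $y(x)$. For $0<x<x'\le m$ in the last inequality,
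\begin{gather*}
C_{x,T}^{-1}\,\rho_0(y(x))\le\rho(r(x,t),t)\le C_{x,T}\,\rho_0(y(x)),\\
cx^{\frac{\gamma}{3(\gamma-1)}}\le r(x,t)\le a(t),\qquad c(x'-x)^{\frac\gamma{\gamma-1}}\le r(x',t)^3-r(x,t)^3 .
\end{gather*}

{\rm(ii) (Interior regularity)} Let $0<x^-<x_1<x_2<x^+\le m$ and $u_0\in H^2(y(x^-),y(x^+))$. On the strip $r(x_1,t)\le r\le r(x_2,t)$, the functions $\rho$ and $u$ are continuous, and
\[
\rho\in L^\infty_tH^1_r,\qquad u\in L^\infty_tH^2_r,\qquad \rho_t\in L^\infty_tL^2_r,\qquad \dot\rho,\ \dot u,\ u_t\in L^\infty_tL^2_r\cap L^2_tH^1_r .
\]

{\rm(iii) (Boundary regularity)} For small $\eta>0$, with spatial norms taken on $(a(t)-\eta,a(t))$,
\begin{equation}\label{bdry1}
\|(\rho^k,u)\|_{L^\infty_tH^1_r}+\|F\|_{L^\infty_tL^2_r}+\|\sqrt\rho\,\dot u\|_{L^2_tL^2_r}+\|F\|_{L^2_tH^1_r}+\|u\|_{L^2_tH^2_r}+\|a\|_{H^1(0,T)}\le C_T .
\end{equation}
If, near $a_0$, $u_0\in H^2$ and the compatibility condition $\rho_0^{-1/2}\partial_rD_0\in L^2$ holds, then for small $\eta$
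\begin{equation}\label{bdry2}
\|(\sqrt\rho\,\dot u,\ \rho^{-1/2}D_r)\|_{L^\infty_tL^2_r}+\|u\|_{L^\infty_tH^2_r}+\|F\|_{L^\infty_tH^1_r}+\|a\|_{H^2(0,T)}\le C_T .
\end{equation}
If in addition $1/\rho_0$ is integrable near $a_0$, then $\|\rho^{-1/2}u_{rr}\|_{L^\infty_tL^2_r}\le C_T$ as well.
\end{theorem}

\begin{remark}\label{reading}
This is the existence theorem of \cite{KL}, with the pointwise bound in \eqref{energy} added. The constants depend on the data, as they do there. The signs in \eqref{wmom} are those dictated by \eqref{nsp}. The compatibility condition is left unspecified in \cite{KL}; ours says that $\sqrt\rho\,\dot u\in L^2$ at $t=0$, as \eqref{bdry2} requires.

Two terms in the printed statement need correction. It has $\rho_t\in L^2_tH^1_r$ in (ii), and $\rho^{-1/2}u_{rr}$ in \eqref{bdry2} without a condition on $1/\rho_0$. The lemmas of \cite{KL} actually estimate the Lagrangian quantities $\dot\rho$ and $\rho^{-1/2}D_r$, as stated above. Remark \ref{literal} shows that the two literal versions are false in general.
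\end{remark}

For the long time behavior, set $E=K+\frac{P}{\gamma-1}-W$ and $H=\int_0^a\rho ur^3dr$. Strong solutions obey the energy and virial laws, obtained by multiplying the momentum equation by $\bu$ and by $\bx$:
\begin{equation}\label{laws}
E(t)+\nu\int_0^t\!\!\int_0^aD^2r^2dr\,ds\ \text{ is nonincreasing},\qquad \big[H+\nu a^3\big]_0^t=\int_0^t(2K+3P-W)\,ds .
\end{equation}

\begin{theorem}[Expansion]\label{expand}
Let $\frac65<\gamma\le\frac43$ and $M<M_c$. Let $(\rho,\bu,a)$ be the solution constructed for Theorem \ref{main}, or any global radial weak solution satisfying \eqref{laws}. Then the energy inequality in \eqref{energy} holds with $3\beta-3\theta$ in place of $C_\gamma$, and for all $t\ge0$
\begin{equation}\label{rate}
\frac1{a(t)^3}\int_0^{a(t)}\rho^\gamma r^2dr\le\frac C{1+t},\qquad a(t)\ge c(1+t)^{\frac1{3\gamma}} .
\end{equation}
\end{theorem}

\begin{remark}
The bounds \eqref{rate} imply all the rates in the second theorem of \cite{KL}, since $6\gamma-7\le1$. The smaller mass $\overline M$ required there, with the parameter $l$ chosen in its proof, corresponds to $\theta\le\frac12$. In that case $3\beta-3\theta\ge\frac1{2(\gamma-1)}$, which is the energy coefficient stated there. The computation in \cite{KL} uses the energy and virial identities for a general weak solution without deriving them. We do not derive them from Definition \ref{weak} either, and so assume \eqref{laws} for solutions other than ours. For strong solutions with $\gamma<\frac43$, the rate $t^{1/3}$ is stated in \cite{Cao}; we neither use nor reprove it.
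\end{remark}

Section 2 sets up the shell system, derives its estimates and proves Theorem \ref{main}. Section 3 proves Theorem \ref{expand}.

\section{A-Priori Estimates}

We assume the hypotheses of Theorem \ref{main}, and regard the data also as functions of $x$ through $y(x)$. Then $\rho_0$ and $u_0$ are continuous on $(0,m]$, and $1/\rho_0\in L^1(0,m)$. Put $q=k+\frac12\le\gamma$. The substitution $dx=\rho r^2dr$ gives
\begin{equation}\label{dict}
f^2r^2dr=\frac{f^2}{\rho}\,dx,\qquad \frac{f_r^2}{\rho r^2}\,dr=f_x^2\,dx,\qquad \frac{|(\rho^k)_r|^2}{k^2r^2}\,dr=\frac{|(\rho^q)_x|^2}{q^2}\,dx .
\end{equation}
In particular $\rho_0^q$ and $\rho_0^\gamma$ belong to $H^1(\delta,m)$ for every $\delta>0$.

Divide the mass into $N$ parts of size $h=m/N$. The unknowns are radii $0<R_1<\dots<R_N$ and velocities $U_j=\dot R_j$. Write $\partial f_j=(f_{j+1}-f_j)/h$ and $\pb f_j=(f_j-f_{j-1})/h$. For $1\le j\le N$ set
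\[
V_j=\tfrac13R_j^3,\quad w_j=\dot V_j=R_j^2U_j,\quad v_j=\pb V_j,\quad D_j=\frac{\dot v_j}{v_j},\quad F_j=v_j^{-\gamma}-\nu D_j,\quad g_j=4\pi(j-1)h,
\]
with $R_0=V_0=w_0=0$ and $F_{N+1}=0$. The \emph{shell system} is
\begin{equation}\label{ode}
\dot U_j=-R_j^2\,\partial F_j-\frac{g_j}{R_j^2},\qquad R_j(0)=y(jh),\qquad U_j(0)=u_0(y(jh)).
\end{equation}
It has a smooth local solution. Note that $1/v_j(0)$ and $D_j(0)$ are the volume averages of $\rho_0$ and $D_0$ over the $j$-th shell.

We identify a sequence $(f_j)$ with the step function equal to $f_j$ on $I_j=((j-1)h,jh]$. We write $\int f=\int_0^mf\,dx$, $\|f\|^2=\int f^2$ and $\|f\|_v^2=\int vf^2$. Summation by parts reads $\int f\,\pb f'=-\int f'\,\partial f$ for sequences with $f_{N+1}=f'_0=0$. All constants are independent of $N$, which is taken large.

In Eulerian terms, let $\rho^N=1/v_j$ and $\cD^N=D_j$ for $R_{j-1}<r\le R_j$, and let both vanish for $r>a^N:=R_N$. Let $r^N(x,t)$ be the radius within which $\rho^N$ has mass coordinate $x$. Then $r^N\le R$, and $\frac13(r^N)^3$ is the piecewise linear interpolant of the $V_j$. Therefore
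\begin{equation}\label{flow}
\partial_t\,\tfrac13(r^N)^3=\int_0^{r^N}\cD^Ns^2\,ds .
\end{equation}
For $\varphi(r,t)\in C^1$, multiply \eqref{ode} by $\varphi(R_j,t)$ and sum by parts. This gives the exact identity
\begin{equation}\label{dmom}
\frac d{dt}\int U\varphi=\int\Big(U\varphi_t+U^2\varphi_r-\frac{g\varphi}{R^2}\Big)+\int_0^\infty\big((\rho^N)^\gamma-\nu\cD^N\big)(r^2\varphi)_r\,dr ,
\end{equation}
where $\varphi$ and its derivatives are evaluated at $(R,t)$ in the first two integrals.

\subsection{Estimates in Eulerian coordinates}

Recall that $\frac1{\gamma-1}=3\beta$, $\theta<1$ and $0<C_\gamma\le3\beta-3\theta$.

\begin{lemma}\label{barrier}
Let $P,W\ge0$ be functions on $[0,T)$ that satisfy \eqref{B}, $3\beta P-W\le E_0$ and $3\beta P(0)\le E_0$. If $W$ is continuous, then $W\le3\theta P$.
\end{lemma}

\begin{proof}
Put $P_*=E_0/C_\gamma$. By the definition of $M_c$, \eqref{B} reads $W\le3\theta P\,(P/P_*)^{\beta-1}$. This settles the case $\gamma=\frac43$, where $\beta=1$. Otherwise $C_\gamma=3\beta-3$, and it suffices to show $P\le P_*$. Whenever $W\le3P_*$, we have $3\beta P\le E_0+3P_*=3\beta P_*$, so $P\le P_*$ and $W\le3\theta P_*$. Thus $W$ takes no value in $(3\theta P_*,3P_*]$. Since $P(0)\le P_*$, it starts below this gap, and by continuity it stays there.
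\end{proof}

Define $K^N=\frac12\|U\|^2$, $P^N=\int v^{1-\gamma}$, $W^N=\int g/R$ and $E^N=K^N+3\beta P^N-W^N$.

\begin{lemma}[Basic energy estimate]\label{basic}
The solution of \eqref{ode} is global. It satisfies $\dot E^N=-\nu\|D\|_v^2$, $W^N\le3\theta P^N$ and
\begin{gather}
K^N+(3\beta-3\theta)P^N+\nu\int_0^t\|D\|_v^2\,ds\le E_0,\label{den}\\
r^N(x',t)^3-r^N(x,t)^3\ge c(x'-x)^{\frac\gamma{\gamma-1}}\qquad(0\le x<x'\le m),\label{sep}\\
|w_j|\le V_j^{1/2}\|D\|_v,\qquad |V_j(t)^{1/2}-V_j(s)^{1/2}|\le\tfrac12(E_0|t-s|/\nu)^{1/2}.\label{holder}
\end{gather}
\end{lemma}

\begin{proof}
Multiplying \eqref{ode} by $U$ gives $\dot K^N-\dot W^N=\int F\dot v=-3\beta\dot P^N-\nu\|D\|_v^2$, which is the energy identity.

Next consider $t=0$. From $r^2u_0=\int_0^rD_0s^2ds$ we get $ru_0^2\le C$. Also $x\le Cy(x)^3$, so $U(x,0)^2\le Cx^{-1/3}$. Dominated convergence gives $K^N(0)\to K(0)$. Jensen's inequality gives $P^N(0)\le P(0)$, and $W^N(0)\ge\pi m^2/a_0$. Hence $E^N(0)\le E_0$ for large $N$.

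The density $\rho^N$ has mass $M$, and $P^N=\int(\rho^N)^\gamma r^2dr$. Since $g/R\le4\pi x/r^N$, the pair $P^N,W^N$ satisfies \eqref{B}. Lemma \ref{barrier} gives $W^N\le3\theta P^N$, and \eqref{den} follows.

H\"older's inequality, applied to $\rho^N$ between the two radii, gives \eqref{sep}. The Cauchy--Schwarz inequality in $w_j=h\sum_{i\le j}v_iD_i$ gives the first part of \eqref{holder}. Integrating it in time and using \eqref{den} gives the second. So on bounded time intervals the radii and velocities stay bounded, and the radii stay away from each other and from $0$. The solution is therefore global.
\end{proof}

Put $\Gamma_j=\frac\gamma\nu\int_0^tF_j\,ds$. The definition of $F_j$ is equivalent to $\frac d{dt}(e^{\Gamma_j}v_j^\gamma)=\frac\gamma\nu e^{\Gamma_j}$. Hence, for $s\le t$,
\begin{equation}\label{formula}
v_j(t)^\gamma=e^{\Gamma_j(s)-\Gamma_j(t)}\,v_j(s)^\gamma+\frac\gamma\nu\int_s^te^{\Gamma_j(\tau)-\Gamma_j(t)}\,d\tau .
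\end{equation}

\begin{lemma}[Bounds of the density]\label{density}
For all $j$ and $t\ge0$ we have $1/v_j(t)\le C\exp(C/R_j(t)^2)$. For $\delta,T>0$ we also have
\begin{equation}\label{ratio}
|\Gamma|\le C_{\delta,T},\qquad C_{\delta,T}^{-1}\le\frac{v(x,t)}{v(x,0)}\le C_{\delta,T}\qquad\text{on }[\delta,m]\times[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Divide \eqref{ode} by $R^2$ and sum from $j$ to $N$. Since $F_{N+1}=0$,
\[
F_j=\frac d{dt}\Big(h\sum_{i\ge j}\frac{U_i}{R_i^2}\Big)+h\sum_{i\ge j}\Big(\frac{2U_i^2}{R_i^3}+\frac{g_i}{R_i^4}\Big).
\]
By Lemma \ref{basic}, the first sum is $O(R_j^{-2})$ and the second is $O(R_j^{-3})$. Therefore
\begin{equation}\label{osc}
R_j\ge\varepsilon\ \text{ on }[s,t]\quad\Longrightarrow\quad|\Gamma_j(t)-\Gamma_j(\tau)|\le C\big(\varepsilon^{-2}+(t-s)\varepsilon^{-3}\big)\ \text{ for }\tau\in[s,t].
\end{equation}
For $x\ge\delta$, \eqref{sep} bounds $R$ from below at all times. Then \eqref{ratio} follows from \eqref{osc}, from \eqref{formula} with $s=0$, and from $1/v(x,0)\le\|\rho_0\|_\infty$.

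Now fix any $j$ and $t$. Put $\varepsilon=R_j(t)/2$ and $s=\max\{0,\,t-\nu V_j(t)/E_0\}$, so that $t-s\le C\varepsilon^3$. By \eqref{holder}, $V_j\ge V_j(t)/4$ on $[s,t]$, and hence $R_j\ge\varepsilon$ there. So \eqref{formula} and \eqref{osc} give
\[
v_j(t)^\gamma\ge e^{-C(1+\varepsilon^{-2})}\Big(v_j(s)^\gamma+\frac\gamma\nu(t-s)\Big).
\]
If $s=0$, the last factor is at least $\|\rho_0\|_\infty^{-\gamma}$. If $s>0$, it is at least $c\varepsilon^3$. Either way the first assertion follows.
\end{proof}

\subsection{Estimates in Lagrangian coordinates}

Constants may now depend on $T$ and $\delta$. By Lemmas \ref{basic} and \ref{density}, on $[\delta,m]\times[0,T]$ we have
\[
c\le R\le C,\qquad v\ge c,\qquad {\textstyle\int}v\le C,\qquad |F+\nu D|\le C .
\]
Put $X(t)^2=\int_\delta^mvF^2dx$. Then $\int_0^TX^2dt\le C$ by \eqref{den}. Moreover $\|w\|\le C$, and the oscillation of $w$ on $(\delta,m]$ is at most $\int_\delta^mv|D|\,dx$. Hence
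\begin{equation}\label{wbound}
|w|\le C(1+X)\quad\text{on }(\delta,m].
\end{equation}

All the remaining estimates come from one heat equation. Let $Lf=\pb(R^4\partial f)$. We have
\[
\dot F=-\gamma v^{-\gamma}D+\nu D^2-\frac\nu v\,\pb\dot w,\qquad \dot w=-R^4\partial F-g+\frac{2w^2}{3V},
\]
the first by differentiating the definition of $F$ and the second by \eqref{ode}. Thus, for $j\ge2$,
\begin{equation}\label{heat}
v\dot F-\nu LF=vS,\qquad S=\nu D^2-\gamma v^{-\gamma}D+\frac{4\pi\nu}v-\frac{2\nu}{3v}\,\pb\Big(\frac{w^2}V\Big).
\end{equation}
Since $v_j^{-1}\pb(w^2/V)_j=(w_j+w_{j-1})D_j/V_j-w_{j-1}^2/(V_jV_{j-1})$, \eqref{wbound} gives
\begin{equation}\label{source}
|S|\le C(1+F^2+X^2)\quad\text{for }x\ge\delta+2h .
\end{equation}

\begin{lemma}\label{first}
For every $\delta\in(0,m)$,
\[
\sup_{[0,T]}\Big(\int_\delta^mvF^2dx+\|U\|_{L^\infty(\delta,m)}\Big)+\int_0^T\Big(\|(\partial F,\dot U)\|_{L^2(\delta,m)}^2+\|F\|_{L^\infty(\delta,m)}^2\Big)dt\le C .
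\]
\end{lemma}

\begin{proof}
Let $\delta$ be small. Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ for $x\le2\delta$ and $\chi=1$ for $x\ge3\delta$. Put $\chi_j=\chi(jh)$ and $G=\chi F$. Multiply \eqref{heat} by $\chi^2F$, sum by parts, and use
\[
\partial F_j\,\partial(\chi^2F)_j=|\partial G_j|^2-F_jF_{j+1}|\partial\chi_j|^2 .
\]
With $\dot v=vD$ and \eqref{source}, this gives
\[
\frac12\frac d{dt}\|G\|_v^2+c\|\partial G\|^2\le CX^2+\int v\Big(\chi GS+\frac12DG^2\Big)\le C(1+X^2)(1+\|G\|_v^2)+C\int v|F|G^2 .
\]
Since $G_{N+1}=0$, the last integral is at most $\|G\|_\infty X\|G\|_v\le\sqrt m\,\|\partial G\|\,X\|G\|_v$. By Young's inequality,
\[
\frac d{dt}\|G\|_v^2+c\|\partial G\|^2\le C(1+X^2)(1+\|G\|_v^2).
\]
Jensen's inequality and $\bu_0\in H^1$ give $\|G(0)\|_v\le C$. Gronwall's inequality now bounds the terms with $vF^2$ and $\partial F$ on $[3\delta,m]$, and $\delta$ is arbitrary. The other terms are bounded by \eqref{wbound}, \eqref{ode} and $F_{N+1}=0$.
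\end{proof}

\begin{lemma}\label{second}
Suppose that $D_0\in H^1(x^-,x^+)$ as a function of $x$, where $0<x^-<x^+\le m$. Let $I=[x_1,x_2]$ with $x_1>x^-$ and either $x_2<x^+$ or $x_2=x^+=m$. Then
\[
\sup_{[0,T]}\int_I|\partial F|^2dx+\int_0^T\!\!\int_Iv\dot F^2\,dx\,dt\le C .
\]
\end{lemma}

\begin{proof}
Take $\delta=x^-/2$ and a smooth $\chi$ equal to $1$ near $I$. Let it be supported in $(x^-,x^+)$ in the first case and in $(x^-,\infty)$ in the second. Put $G=\chi F$. The product rule is
\[
(LG)_j=\chi_j(LF)_j+F_j(L\chi)_j+(R^4\partial\chi\,\partial F)_j+(R^4\partial\chi\,\partial F)_{j-1},
\]
and $|L\chi|\le Cv$ because $|\pb R^4|\le Cv$ and $v\ge c$. So $v\dot G-\nu LG=v\tilde S$, where by \eqref{source} and $X\le C$
\[
\|\tilde S\|_v\le C\big(1+\|F\|_{L^\infty(\delta,m)}+\|\partial F\|_{L^2(\delta,m)}\big).
\]
By Lemma \ref{first}, the right side is bounded in $L^2(0,T)$. Multiplying the equation by $\dot G$ gives
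\[
\|\dot G\|_v^2+\frac\nu2\frac d{dt}\int R^4|\partial G|^2=\int v\tilde S\dot G+2\nu\int R^3U|\partial G|^2 .
\]
As $U$ is bounded, Gronwall's inequality proves the lemma once we know that $\|\partial G(0)\|\le C$.

Consider cells $I_j$ inside $[x^-,x^+]$. By the mean value theorem, $F_j(0)=\rho_0(x_j')^\gamma-\nu D_0(x_j'')$ for some points $x_j',x_j''\in\overline{I_j}$. So $F_j(0)$ is bounded, and
\[
|F_{j+1}(0)-F_j(0)|\le\int_{I_j\cup I_{j+1}}\big(|(\rho_0^\gamma)_x|+\nu|(D_0)_x|\big)\,dx .
\]
In the second case this also holds for $j=N$, with $I_{N+1}$ empty, because $\rho_0$ and $D_0$ vanish at $x=m$. Squaring and summing gives $\|\partial G(0)\|\le C$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

We now attach a superscript $N$ to the step functions. Let $Q=[\delta,m]\times[0,T]$. Subsequences are chosen diagonally, so that they serve for all $\delta$ and $T$.

\medskip\noindent\emph{Step 1. Convergence in the mass coordinate.}
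By Lemma \ref{first}, \eqref{ratio} and the Cauchy--Schwarz inequality, on $Q$ and for $x<x'$,
\begin{gather*}
|\Gamma^N(x',t')-\Gamma^N(x,t)|\le C(x'-x+h+|t'-t|)^{1/2},\\
|w^N(x',t)-w^N(x,t)|^2\le C\big(V^N(x',t)-V^N(x,t)\big)\le C\int_x^{\min\{x'+h,m\}}\frac{dz}{\rho_0(z)} .
\end{gather*}
Also $\dot V^N=w^N$ is bounded, and $\dot w^N$ is bounded in $L^2(Q)$. The average of $w^N$ over an $x$-interval of length $\ell$ therefore changes by at most $C(|t'-t|/\ell)^{1/2}$ between times $t$ and $t'$. It follows that the piecewise linear interpolants of $\Gamma^N,V^N,w^N$ are bounded and equicontinuous on $Q$.

By the Arzel\`a--Ascoli theorem, along a subsequence $\Gamma^N,V^N,w^N$ converge uniformly on $Q$ to continuous functions $\Gamma,V,w$, with $w=V_t$. Hence $R^N$ and $r^N$ converge uniformly to $r=(3V)^{1/3}$, and $U^N$ converges uniformly to $U=r_t$.

Since $1/v^N(\cdot,0)\to\rho_0$ uniformly on $[\delta,m]$, formula \eqref{formula} shows that $1/v^N\to1/v$ uniformly on $Q$, where
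\begin{equation}\label{J}
\frac1v=\frac{\rho_0}J,\qquad J^\gamma=e^{-\Gamma}\Big(1+\frac\gamma\nu\,\rho_0^\gamma\int_0^te^{\Gamma}\,ds\Big),\qquad c\le J\le C .
\end{equation}
In particular $v^N\to v$ locally uniformly for $0<x<m$, and $V_x=v$.

By Lemma \ref{first}, we may assume that $F^N$ and $\partial F^N$ converge weakly in $L^2(Q)$. Because $F^N_{N+1}=0$, the limits are $F$ and $F_x$ for a function with $F(m,t)=0$, and $\Gamma=\frac\gamma\nu\int_0^tF\,ds$. Define $D$ by $\nu D=v^{-\gamma}-F$. Then \eqref{J} and \eqref{ode} give
\begin{equation}\label{lag}
v_t=w_x=vD,\qquad U_t=-r^2F_x-\frac{4\pi x}{r^2}.
\end{equation}
The bounds of Lemmas \ref{first} and \ref{second} pass to the limit by weak lower semicontinuity. For the terms with weight $v$, apply it first on compact subintervals of $(0,m)$.

\medskip\noindent\emph{Step 2. The Eulerian solution.}
Put $a(t)=r(m,t)$, which is a $C^1$ function. The map $r(\cdot,t)$ is a $C^1$ diffeomorphism of $(0,m)$ onto $(r(0+,t),a(t))$. We do not need to know whether $r(0+,t)=0$. Define $\rho(r(x,t),t)=1/v(x,t)$, and $\rho=0$ elsewhere. Then $dx=\rho r^2dr$.

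By \eqref{den}, we may assume that $\cD^N\rightharpoonup\cD$ in $L^2(r^2dr\,dt)$. The limit vanishes for $r>a(t)$. Define, for all $r>0$,
\[
u(r,t)=\frac1{r^2}\int_0^r\cD(s,t)s^2ds .
\]
Then $\bu=\nabla\Delta^{-1}\cD$. So $\dv\bu=\cD$, the matrix $\nabla\bu$ is symmetric, and $\|\nabla\bu\|_{L^2(\R^3)}=\|\cD\|_{L^2(\R^3)}$.

Integrate \eqref{flow} in time and let $N\to\infty$. The indicator function of $\{s<r^N(x,t)\}$ converges strongly in $L^2$, so
\[
U(x,t)=u(r(x,t),t)
\]
for almost every $t$ and, by continuity, all $x\in(0,m]$. We redefine $u$ on a null set of times so that this holds for every $t$. Thus $r(x,\cdot)$ is a particle path. In the fluid region, $\cD=D$, $\dot u=U_t$, and $F$ is the effective viscous flux. The conditions \eqref{bc} follow from Step 1, since $\rho_0$ and $F$ vanish at $x=m$.

By Fatou's lemma and weak lower semicontinuity, \eqref{den} holds for the limit and $W$ is bounded. Together with Lemma \ref{density}, this gives \eqref{energy}. The bounds on $a$ and the inequalities in (i) follow from \eqref{sep}, \eqref{holder} and \eqref{J}. Particle paths are unique because $u_r=D-2u/r$ belongs to $L^2_tL^\infty_r$ on $\{r\ge r(\delta,t)\}$.

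\medskip\noindent\emph{Step 3. The weak formulation.}
If $\bar\phi$ is the spherical mean of $\phi$, then $\int\rho\phi\,d\bx=4\pi\int_0^m\bar\phi(r(x,t),t)\,dx$. Differentiating in $t$ gives \eqref{wmass}.

For the momentum equation, we claim that every $\varphi\in C^1$ with $\varphi(0,t)=0$ satisfies
\begin{equation}\label{rmom}
\begin{aligned}
\Big[\int_0^mU\varphi\,dx\Big]_{t_1}^{t_2}={}&\int_{t_1}^{t_2}\!\!\int_0^m\Big(U\varphi_t+U^2\varphi_r-\frac{4\pi x}{r^2}\varphi+v^{1-\gamma}\Big(\varphi_r+\frac{2\varphi}r\Big)\Big)dx\,dt\\
&-\nu\int_{t_1}^{t_2}\!\!\int_0^\infty\cD\,(r^2\varphi)_r\,dr\,dt ,
\end{aligned}
\end{equation}
where $\varphi$ and its derivatives are evaluated at $(r(x,t),t)$ in the $x$-integrals.

First let $\varphi$ vanish for $r\le\varepsilon$, and integrate \eqref{dmom} in time. The viscous term converges by weak convergence. The pressure term is
\[
\int_{t_1}^{t_2}\!\!\int_0^m(v^N)^{1-\gamma}\Big(\varphi_r+\frac{2\varphi}r\Big)(r^N,t)\,dx\,dt .
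\]
In every $x$-integral, the part over $x\ge\delta$ converges by Step 1. The integrands vanish unless $R^N\ge\varepsilon$. Where $R^N\ge\varepsilon$, Lemma \ref{density} and \eqref{holder} give
\[
1/v^N\le C_\varepsilon,\qquad |U^N|^2\le C_\varepsilon\|D^N\|_v^2 .
\]
So the part over $x<\delta$ is at most $C_\varepsilon\delta$ on the right side, and at most $C\delta^{1/2}$ on the left by \eqref{den}. Letting $N\to\infty$ and then $\delta\to0$ proves \eqref{rmom} for such $\varphi$.

For general $\varphi$, use $\varphi_\varepsilon=\varphi\,\vartheta(r/\varepsilon)$, where $\vartheta$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. Since $|\varphi|\le Cr$, the functions $\partial_t\varphi_\varepsilon$, $\partial_r\varphi_\varepsilon$ and $\varphi_\varepsilon/r$ are bounded uniformly in $\varepsilon$. The functions $U^2$, $v^{1-\gamma}$, $x/r$ and $\cD r^2$ are integrable by Step 2. Dominated convergence proves the claim.

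Given $\psi$, let $\varphi(r,t)$ be the mean of $\psi(r\omega,t)\cdot\omega$ over the unit sphere. Then $\varphi\in C^1$ and $\varphi(0,t)=0$. The means of $\omega\otimes\omega:\nabla\psi$ and $\dv\psi$ are $\varphi_r$ and $\varphi_r+2\varphi/r$. Also $\Phi_r=-4\pi x/r^2$. Finally, $\int_{\Omega_t}\nabla\bu:\nabla\psi=\int_{\Omega_t}\dv\bu\dv\psi$, because $\nabla\bu$ is symmetric and $\psi$ vanishes on $\partial\Omega_t$. So \eqref{rmom}, multiplied by $4\pi$, is \eqref{wmom}.

\medskip\noindent\emph{Step 4. Regularity.}
We work on $Q$, where $\rho$, $u$ and $r^{\pm1}$ are bounded and continuous, and convert norms by \eqref{dict}. By (i) and $a\le C_T$, for each $x_1<m$ the region $\{x\ge x_1\}$ contains a strip $a(t)-\eta<r<a(t)$.

By Lemma \ref{first}, $\Gamma\in L^\infty_tH^1_x$. Since $\rho_0^\gamma\in H^1_x$, \eqref{J} shows that every power of $J$ lies in $L^\infty_tH^1_x$. Therefore $\rho^q=\rho_0^qJ^{-q}$ and $\rho^\gamma=\rho_0^\gamma J^{-\gamma}$ lie in $L^\infty_tH^1_x$, and $\rho^k\in L^\infty_tH^1_r$. Lemma \ref{first} also gives $F\in L^\infty_tL^2_r\cap L^2_tH^1_r$ and $\sqrt\rho\,\dot u\in L^2_tL^2_r$. The remaining bounds in \eqref{bdry1} follow from $a'=U(m,t)$ and
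\begin{equation}\label{urr}
\nu D=\rho^\gamma-F,\qquad u_r=D-\frac{2u}r,\qquad u_{rr}=D_r-\frac{2D}r+\frac{6u}{r^2}.
\end{equation}

By \eqref{dict}, the hypothesis of Lemma \ref{second} holds under the assumptions of (ii), after decreasing $x^+$ slightly. It also holds under the assumptions of \eqref{bdry2}, with $x_2=m$. On $I$ we then have $F_x\in L^\infty_tL^2_x$. By \eqref{lag} and \eqref{urr}, $D$ is bounded and $U_t,D_x\in L^\infty_tL^2_x$. Hence
\[
\sqrt\rho\,\dot u,\ \rho^{-1/2}D_r,\ F_r,\ u_{rr}\in L^\infty_tL^2_r .
\]

Lemma \ref{second} and $\nu D_t=-\gamma\rho^\gamma D-F_t$ give $\sqrt v\,D_t\in L^2_tL^2_x$. By \eqref{lag}, $w_{tx}=v(D_t+D^2)$. It follows that $\partial_r\dot w\in L^2_tL^2_r$ and $\int_I|w_{tx}|\,dx\in L^2(0,T)$. Since $w_t\in L^2(Q)$, also $\sup_I|w_t|\in L^2(0,T)$. From $\dot w=r^2\dot u+2ru^2$ we get $\dot u\in L^2_tH^1_r$. When $x_2=m$, we also get $a'=w(m,\cdot)/a^2\in H^1(0,T)$. This proves \eqref{bdry2}.

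By \eqref{urr}, $u_{rr}-D_r$ is bounded. By \eqref{J}, $\int\rho^{-1}dr$ near $a(t)$ is comparable to $\int\rho_0^{-1}dr$ near $a_0$. This proves the last assertion of (iii).

In the interior, $\rho$ is bounded below. So $\rho\in L^\infty_tH^1_r$ and $\dot u\in L^\infty_tL^2_r$. The rest of (ii) follows from
\[
\dot\rho=-\rho D,\qquad \rho_t=\dot\rho-u\rho_r,\qquad u_t=\dot u-uu_r .
\]
This proves Theorem \ref{main}.\qed

\section{Long Time Expanding Rate}

\begin{proof}[Proof of Theorem \ref{expand}]
The shell system satisfies \eqref{laws}, with $K^N,P^N,W^N,a^N$ and $H^N=\int UR$. This follows from Lemma \ref{basic} and from \eqref{dmom} with $\varphi=r$. It also satisfies $W^N\le3\theta P^N$.

A weak solution satisfying \eqref{laws} obeys the same inequality $W\le3\theta P$. Indeed, $W=2\pi\int_0^\infty x(r,t)^2r^{-2}dr$. The function $x(r,\cdot)$ is continuous, because \eqref{wmass} makes $\rho$ weakly continuous in $L^\gamma$. By H\"older's inequality the integrand is at most $C\min\{r^{4-6/\gamma},r^{-2}\}$, which is integrable for $\gamma>\frac65$. So $W$ is continuous and Lemma \ref{barrier} applies. The energy inequality follows.

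We treat both cases together. From $0\le W\le3\theta P$ we get
\[
K+C_\gamma P\le E\le E_0,\qquad 2K+3P-W\ge2K+3(1-\theta)P\ge cE .
\]
H\"older's inequality gives $P\ge ca^{-3(\gamma-1)}$. Hence $a\ge c_0$, and $|H|\le a\sqrt{2mK}\le Ca^3$. Since $E$ is nonincreasing, the virial law gives
\[
c\,tE(t)\le\int_0^t(2K+3P-W)\,ds=\big[H+\nu a^3\big]_0^t\le Ca(t)^3 .
\]
Therefore
\[
c\,a(t)^{-3(\gamma-1)}\le P(t)\le\frac{Ca(t)^3}{1+t},
\]
which is \eqref{rate}. For the shell system the constants do not depend on $N$. Since $a^N\to a$ and $P\le\liminf P^N$, \eqref{rate} holds for the solution of Theorem \ref{main}. Its energy inequality is the limit of \eqref{den}.
\end{proof}

\begin{remark}\label{literal}
We justify the two corrections in Remark \ref{reading}. Both arguments apply to any solution with the properties in Theorem \ref{main}.

(a) On the strip in (ii), \eqref{lag} and $\dot u\in L^2_tH^1_r$ give $F\in L^2_tH^2_x$, so $\Gamma\in L^\infty_tH^2_x$. The identity $v^\gamma=e^{-\Gamma}(\rho_0^{-\gamma}+\frac\gamma\nu\int_0^te^\Gamma ds)$ then shows that $\rho(\cdot,t)$ is $H^2$ near a particle exactly when $\rho_0$ is. Recall that $\rho_t=\dot\rho-u\rho_r$. So $\rho_t\in L^2_tH^1_r$ holds if $\rho_0\in H^2$ on the strip. It fails if there is an interior point where $u_0\ne0$ and near which $\rho_0\notin H^2$.

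(b) By \eqref{urr}, $u_{rr}-D_r\to6a'/a^2$ at the free boundary. If $1/\rho_0$ is not integrable near $a_0$, then \eqref{bdry2} and $\rho^{-1/2}u_{rr}\in L^\infty_tL^2_r$ force $a$ to be constant. Take $u_0=0$, $\rho_0=\epsilon(a_0^2-r^2)^2$ with $\epsilon$ small, and $k=\frac12$. These data satisfy all the hypotheses in \cite{KL}. Suppose $a$ is constant. Test \eqref{wmom} with $\bx$ cut off near the boundary, where $\rho$ and $F$ vanish, to obtain $H'=2K+3P-W$. By \eqref{energy} and \eqref{B}, $W\le3\theta P$, so $H'\ge c>0$ while $|H|\le C$. This is impossible for large $T$.
\end{remark}

\end{document}
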